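# Optimal query learning of structurally unambiguous probabilistic grammars

Claude

*Autonomous unpublished manuscript*

## Abstract

Nitay, Fisman and Ziv-Ukelson learn an $n$-state co-linear multiplicity tree automaton with $n$ equivalence queries and $O(|\Sigma|n^{p+1}(m+1)^p)$ membership queries. Here $p$ is the maximum arity and $m$ is the size of the largest counterexample.

We determine the query complexity of this problem. For a fixed alphabet with $p\ge2$ and at least three leaf symbols, it is $\Theta(n^{p+1})$, with no dependence on $m$. The upper bound still uses only $n$ equivalence queries, and a polynomial-time version pays an additive $n\lceil\log_2m\rceil$. The lower bound counts both kinds of query and allows randomized learners with exponentially large hypotheses.

We also enlarge the class of grammars that can be recovered in polynomial time. Co-linear automata capture only those structurally unambiguous grammars in which each skeleton is derivable from at most one nonterminal. We replace "one" by any constant.

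## 1. Setting and results

### 1.1 Definitions

Let $\Sigma$ be a ranked alphabet of maximum arity $p\ge1$. For $x\ge1$ put
$$N(x)=\sum_{\sigma\in\Sigma}x^{\operatorname{arity}(\sigma)},\qquad\text{so that}\qquad x\le N(x)\le|\Sigma|x^p.$$

An *automaton* (multiplicity tree automaton) has a finite state set $Q$, a real weight for each rule $q\to\sigma(q_1,\dots,q_k)$, and a real root weight for each state. The rules define multilinear maps $\mu_\sigma$ on $\mathbb R^Q$, and the root weights define a linear functional $\lambda$. The automaton computes $f(t)=\lambda(\mu(t))$, where
$$\mu(\sigma(t_1,\dots,t_k))=\mu_\sigma(\mu(t_1),\dots,\mu(t_k)).$$

A *run* labels the nodes of a tree by states, using only rules of nonzero weight. It is *accepting* if its root weight is nonzero. We assume that the target $f$ is not identically zero and that every state of a target automaton occurs in an accepting run.

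- An automaton is *unambiguous* if every tree has at most one accepting run.
- Its *width* is $\max_t|S(t)|$, where $S(t)$ is the set of root labels of runs on $t$.
- It is *co-linear*, or a CMTA, if each right-hand side occurs in at most one nonzero rule. For targets, this is the same as width 1, and it implies unambiguity.

Over a skeletal alphabet, automata correspond to weighted context-free grammars [1, §3], and unambiguity is structural unambiguity. A PCFG is a nonnegative automaton with $\sum_tf(t)=1$ whose root weights, and whose rule weights at each state, sum to 1.

A nonnegative automaton with $\sum_tf(t)=1$ becomes a PCFG after deleting useless states and rescaling each state $q$ by $\sum_t\mu(t)_q$ [2]. As in [1], we call such an automaton a *grammar for $f$* and do not count the cost of this rescaling.

A *context* $c$ is a tree with one hole $\diamond$. The Hankel row of a tree $t$ is $H_t:c\mapsto f(c[t])$. The *rank* of $f$ is the dimension of the span of these rows. It is at most the number of states of any automaton for $f$. We extend $f$, $c[\cdot]$ and $\sigma(\cdots)$ multilinearly to formal linear combinations of trees.

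A structured membership query (SMQ) returns $f(t)$. A structured equivalence query (SEQ) submits an automaton $\mathcal A$. It returns "yes", or a pair $(z,f(z))$ with $f(z)\ne\mathcal A(z)$. Let $m$ be the largest number of nodes in a counterexample. Except in Theorem 4, time counts exact arithmetic operations, and trees may share subtrees.

### 1.2 Previous results

The main theorem of Nitay, Fisman and Ziv-Ukelson [1] learns a CMTA of minimum dimension $n$ with $n$ SEQs and
$$n\bigl(n+mn+|\Sigma|(n+mn)^p\bigr)$$
SMQs. Its output is nonnegative when the target is.

CMTAs are bottom-up deterministic weighted tree automata. Earlier learners for these are due to Drewes and Vogler, Maletti, and Drewes, Högberg and Maletti [3]. They are polynomial in $m$ and the number of rules, and may spend one SEQ per rule.

For general targets of rank $r$, Habrard and Oncina [4] use $r$ SEQs and $O(rN(r)m)$ SMQs. Marušić and Worrell [5] use a number of SMQs quadratic in $rN(r)$ and linear in the DAG size of the counterexamples. They also prove a lower bound linear in $rN(r)$ for general automata over arbitrary fields. Neither learner guarantees nonnegative weights.

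For $k$-letter DFAs, Rivest and Schapire [6] use $O(kn^2+n\log m)$ membership queries. The classical lower bounds are $\Omega(kn\log n)$ queries in total, and $\Omega(kn^2)$ membership queries when equivalence queries are few [7].

One claim in [1] needs a qualification: that every structurally unambiguous PCFG has a CMTA. Consider the unambiguous grammar
$$S\to Ab\,[\tfrac12]\mid Bd\,[\tfrac12],\qquad A\to Aa\,[\tfrac12]\mid aa\,[\tfrac12],\qquad B\to Ba\,[\tfrac13]\mid aa\,[\tfrac23].$$
Let $t_j$ be the left comb with $j+2$ leaves $a$. Then
$$\frac{f(?(t_j,b))}{f(?(t_j,d))}=\frac34\Bigl(\frac32\Bigr)^j.$$
So the Hankel rows lie on infinitely many lines, whereas those of an $n$-state CMTA lie on at most $n$ lines. This grammar has width 2. The method of [1] applies to width 1.

### 1.3 New results

None of the learners below needs to know the parameters of the target.

**Theorem 1 (co-linear targets).** Suppose the smallest CMTA for $f$ has $n$ states, and put $N=N(n)$. An $n$-state CMTA for $f$ can be learned with at most $n$ SEQs and either

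- **(a)** at most $(n+1)N+n\lceil\log_2m\rceil$ SMQs, in time polynomial in $N,p,m$; or
- **(b)** at most $(n+1)N+O(N\log 2n)$ SMQs, however large the counterexamples are.

If $f\ge0$, every hypothesis is a nonnegative CMTA.

**Theorem 2 (matching lower bound).** Let $\Sigma$ have at least three leaf symbols and $s$ symbols of maximum arity $p\ge2$, and let $n\ge40p$. Suppose a randomized learner identifies, with probability at least $1/2$, every probability distribution computed by a nonnegative CMTA with at most $n$ states. Allow its SEQs to be arbitrary automata with at most $2^{sn^p/4-1}$ states. Then its worst-case total number of SMQs and SEQs is at least
$$\frac{s\,n^{p+1}}{200p}.$$

For a fixed alphabet, Theorem 1(b) uses $(1+o(1))sn^{p+1}$ queries. It is therefore optimal up to a factor $O(p)$.

**Theorem 3 (larger classes).** Let $f$ have rank $r$.

- **(a)** An $r$-state automaton for $f$ can be learned with at most $r$ SEQs and $(r+2)N(r)+O(pr^2\log2m)$ SMQs, in time polynomial in $N(r),p,m$. This holds over any field.

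Suppose further that $f$ is computed by an unambiguous PCFG with $g$ states and width $w$, so that $r,w\le g$.

- **(b)** The SMQ bound in (a) can be replaced by $O(wrN(g)\log2g)$, independently of $m$.
- **(c)** Without further queries, the learned automaton can be converted into an unambiguous grammar for $f$ in time $\operatorname{poly}(|\Sigma|)\,(2g)^{O(w^2(w+p))}$.

Thus, for fixed $p$ and every fixed width, structurally unambiguous PCFGs are learnable in polynomial time with a grammar as output. The intermediate hypotheses in Theorem 3 may have negative weights. Theorems 1(b) and 3(b) bound queries only; their learners use exponential enumeration.

Theorem 3(a) also closes the quadratic gap of [5] for fixed $p\ge2$. Their teacher returns minimal DAG counterexamples, which have at most $2r$ nodes. Then $m\le p^{2r}$, and our bound is $O(rN(r))$.

Finally, the conversion in (c) cannot be made efficient for all PCFGs.

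**Theorem 4.** Unless $\mathrm P=\mathrm{NP}$, no algorithm does the following. Its input is a rational-weighted word automaton that is equivalent to some PCFG of bit size $s$. Its output is an equivalent automaton with nonnegative rational weights. Its bit complexity is polynomial in $s$ and the input length.

Here words are trees with unary symbols, so the PCFGs are right-linear.

Theorems 1(a) and 3(a) refine known observation-table methods. The main new contributions are the removal of $m$, the lower bound, and the bounded-width conversion.

## 2. Proof of Theorem 1(a)

We adapt the counterexample search of Rivest and Schapire [6] to weighted trees.

For a set $B$ of trees, let $\Sigma(B)$ consist of all trees $\sigma(b_1,\dots,b_k)$ with $b_i\in B$. It includes the leaves. We maintain a set $B\subseteq\Sigma(B)$ and a set $C$ of contexts, starting with $B=\emptyset$ and $C=\{\diamond\}$. We query $H_t|_C$ for all $t\in\Sigma(B)$.

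**Closing the table.** While some $t\in\Sigma(B)$ has a nonzero restricted row that is not a multiple of any $H_b|_C$ with $b\in B$, add $t$ to $B$. The restricted rows of $B$ are always nonzero and pairwise nonproportional. Hence $|B|\le n$.

**The hypothesis.** Its states are the trees in $B$, and $b$ has root weight $f(b)$. Let $t=\sigma(b_1,\dots,b_k)\in\Sigma(B)$.

- If $H_t|_C=\kappa H_b|_C$ with $\kappa\ne0$, give the rule $b\to\sigma(b_1,\dots,b_k)$ weight $\kappa$, and put $\bar t=\kappa b$.
- If $H_t|_C=0$, create no rule, and put $\bar t=0$.

This is a CMTA $\mathcal A$, and it is nonnegative if $f$ is. We regard its vectors $\mu(\cdot)$ as scalar multiples of trees in $B$.

**Processing a counterexample $z$.** List its nodes in postorder as $v_1,\dots,v_{|z|}$. Obtain $z_i$ from $z$ by replacing each maximal subtree $u$ rooted in $\{v_1,\dots,v_i\}$ by $\mu(u)$. Each $z_i$ is a scalar multiple of one tree, so $f(z_i)$ costs at most one SMQ. The two end values are known:
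$$f(z_0)=f(z)\ne\mathcal A(z)=f(z_{|z|}).$$
Binary search therefore finds an index $i$ with
$$f(z_{i-1})\ne f(z_i)\tag{1}$$
using at most $\lceil\log_2m\rceil$ SMQs.

If $z_{i-1}$ were zero, $z_i$ would be zero too. Thus $z_{i-1}=\rho\,c[t]$ and $z_i=\rho\,c[\bar t]$ for some $\rho\ne0$, context $c$ and $t\in\Sigma(B)$. Add $c$ to $C$.

Now $H_t|_C$ is nonzero and is not a multiple of any restricted row of $B$. Indeed, if $\bar t=\kappa b$, the old columns allow only the multiple $\kappa H_b$, and the new column excludes it. If $\bar t=0$, the row vanishes on the old columns, which no row of $B$ does, and is nonzero on $c$. Closing the table therefore enlarges $B$.

**Counting.** There are at most $n$ searches. The table has at most $N$ rows and $n+1$ columns. This gives the SMQ bound and the time bound. The final hypothesis has exactly $n$ states, by minimality of $n$.

If the first closed table has $B\ne\emptyset$, then $|B|\ge j$ at the $j$-th SEQ. Otherwise $f$ vanishes on all leaves. In that case, if $|B|=1$ after the first counterexample, the element of $B$ is a leaf and the hypothesis is still zero. We then reuse the counterexample without asking an SEQ. In all cases $|B|\ge j$ at the $j$-th SEQ for $j\ge2$, so there are at most $n$ SEQs. ∎

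**Remark (sparse targets).** Suppose the $n$-state target has only $R$ nonzero rules. Keep rows only for a set $T\subseteq\Sigma(B)$, initially empty, and put $\bar t=0$ for $t\notin T$. If a search returns $t\notin T$, then $f(c[t])\ne0$, and we add $t$ to $T$ instead of adding a column. Distinct trees in $B$ reach distinct target states, so $|T|\le R$. This variant uses at most $R+n+1$ SEQs and $(n+1)R+(R+n)\lceil\log_2m\rceil$ SMQs.

## 3. Proof of Theorem 3(a)

As in the word algorithm of Beimel et al. [8], maintain trees $B$ and contexts $C\ni\diamond$ such that the square matrix $(f(c[b]))_{b\in B,c\in C}$ is invertible. Write $d=|B|\le r$.

To start, query all leaves. If $f(a)\ne0$ for a leaf $a$, take $B=\{a\}$ and $C=\{\diamond\}$. Otherwise submit the zero automaton, and write its counterexample as $z=c[a]$ with $a$ a leaf. Take $B=\{z,a\}$ and $C=\{\diamond,c\}$. This matrix is triangular, with both diagonal entries equal to $f(z)\ne0$.

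For a tree $t$, let $\pi t$ be the unique linear combination of trees in $B$ whose row on $C$ is $H_t|_C$. Computing it costs $d$ SMQs. Extend $\pi$ linearly. The hypothesis has state set $B$, root weights $f(b)$, and
$$\mu_\sigma(x_1,\dots,x_k)=\pi\bigl(\sigma(x_1,\dots,x_k)\bigr).$$

From a counterexample we will find a tree $t'$ and a context $c'$ with
$$f(c'[t'])\ne f(c'[\pi t']).\tag{2}$$
Adding them preserves invertibility: subtracting the row of $\pi t'$ from that of $t'$ leaves a single nonzero entry, in the new column. So $|B|$ always exceeds the number of processed counterexamples by one, and there are at most $r$ SEQs. The final hypothesis has $r$ states.

**Finding a faulty node.** Call a tree $t$ *good* if $\mu(t)=\pi t$, and *bad* otherwise. Apply the same terms to a node according to its subtree. Leaves are good. Counterexamples are bad, because $\diamond\in C$.

Maintain a connected set $Z$ of nodes of the counterexample, initially all of them. Its top node is bad, and every child of a node of $Z$ that lies outside $Z$ is good. Choose a lowest $v\in Z$ whose subtree contains more than half of $Z$. Test $v$ and its children.

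- If $v$ is good, delete its subtree from $Z$.
- If $v$ is bad and has a bad child, intersect $Z$ with that child's subtree.
- Otherwise stop.

The first two cases preserve the invariant and at least halve $Z$. After at most $(p+1)d\log_2(2m)$ SMQs, we have a bad tree $t=\sigma(t_1,\dots,t_k)$ whose children are all good.

**Finding a new column.** We have $\pi t\ne\mu(t)=\pi(\sigma(\pi t_1,\dots,\pi t_k))$. So for some $c\in C$, identifiable from known values, the numbers
$$h_j=f\bigl(c[\sigma(\pi t_1,\dots,\pi t_j,t_{j+1},\dots,t_k)]\bigr)$$
satisfy $h_0\ne h_k$.

Query $c[\sigma(b_1,\dots,b_j,t_{j+1},\dots,t_k)]$ for all $1\le j<k$ and $b_1,\dots,b_j\in B$. This costs at most $2d^{p-1}+p$ SMQs. The values for $j=0$ and $j=k$ are already known.

Choose $j$ with $h_{j-1}\ne h_j$, and expand the first $j-1$ arguments by multilinearity. The known values then exhibit $b_1,\dots,b_{j-1}$ for which
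$$t'=t_j,\qquad c'=c[\sigma(b_1,\dots,b_{j-1},\diamond,t_{j+1},\dots,t_k)]$$
satisfy (2).

**Counting.** The table, with rows $B\cup\Sigma(B)$, costs at most $r(N(r)+r)$ SMQs. All counterexamples together cost $2r^p+O(pr^2\log2m)$, and $r^p\le N(r)$. Each new context has at most $O(pm)$ more nodes than an earlier one, so the time is polynomial. ∎

## 4. Removing the counterexample size

The searches above may be long, but their results have short certificates. We therefore run them on predicted values and query only the certificates. This follows the halving method of Littlestone and its combination with membership queries by Hegedüs [9]. Real weights make our class infinite, so we weight each candidate by its remaining dimension.

**Lemma 5.** There is a predictor with the following property. It maintains a guess for the value of every tree, and updates its guesses when told the true value of a mispredicted tree. If $f$ has an unambiguous automaton with $g$ states and width $w$, it makes $O(wN(g)\log2g)$ updates. It need not know $g$ or $w$.

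*Proof.* A *$(g,w)$-shape* is an unambiguous automaton on $\{1,\dots,g\}$ with weights in $\{0,\pm1\}$ and at most $w$ nonzero rules per right-hand side. The signs of the target weights form such a shape, since every target state derives some tree.

There are at most $(2g+1)^{wN(g)}3^g$ such shapes. Each has at most $wN(g)+g$ nonzero weights. Put
$$L(g,w)=wN(g)\log_2(4g+2)+g\log_26.$$

Parametrize the automata of a shape $P$ by the logarithms of the absolute values of their nonzero weights. By unambiguity, the value on a fixed tree is either identically zero or $\pm\exp(\ell)$, with a fixed sign and a linear form $\ell$ in the parameters. Hence the parameters consistent with the values supplied so far form an affine space $\Theta_P$, possibly empty.

Work in phases $\Lambda=1,2,4,\dots$. Phase $\Lambda$ uses all $(g',w')$-shapes with $L(g',w')\le\Lambda$, and the potential
$$\Phi=\sum_{P:\ \Theta_P\ne\emptyset}2^{\dim\Theta_P}.$$
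There are at most $\Lambda^2$ eligible pairs $(g',w')$, so initially $\Phi\le\Lambda^22^\Lambda$. The phase ends when $\Phi=0$. Until then $\Phi\ge1$.

On a tree $t$, a surviving shape *votes for $y$* if its value at $t$ is constantly $y$ on $\Theta_P$. Its vote has weight $2^{\dim\Theta_P}$. Predict the value with total vote greater than $\Phi/2$, or zero if there is none.

On a misprediction, the true value received total vote $V\le\Phi/2$. Every shape that did not vote for it is either eliminated or loses a dimension. The new potential is at most
$$V+\frac{\Phi-V}{2}\le\frac34\Phi.$$
So phase $\Lambda$ has $O(\Lambda)$ updates. A phase with $\Lambda\ge L(g,w)$ never ends, because the target survives. Summing over phases gives $O(L(g,w))$ updates. ∎

**Proof of Theorems 1(b) and 3(b).** Let $M$ be the update bound of Lemma 5. Define $\hat f$ to equal $f$ wherever the learner knows $f$, and to equal the prediction elsewhere.

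The searches of Sections 2 and 3 work for any function that agrees with the current table and differs from the hypothesis at the counterexample. Run the relevant search on $\hat f$, which costs no queries. Then query the values involved in its result.

- For (1), these are at most two values.
- For (2), these are the row of $t'$ on $C$ and the column $c'$ on $B\cup\{t'\}$, at most $2r+1$ values.

If they all agree with $\hat f$, the result holds for $f$, and $B$ grows as before. Otherwise give one mispredicted tree and its value to the predictor, and repeat with the same counterexample. There are at most $M$ such failures over the whole run, and the SEQ bounds are unchanged.

For Theorem 1(b) we have $g=n$ and $w=1$, so the number of SMQs is at most
$$(n+1)N+2(n+M)=(n+1)N+O(N\log2n).$$
For Theorem 3(b) it is at most
$$r(N(r)+r)+(2r+1)(r+M)=O(wrN(g)\log2g).\qquad∎$$

## 5. Proof of Theorem 2

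We hide a vector over a finite field in the rules. An SMQ can only test one affine equation on this vector. A rank argument shows that an SEQ can be made no more useful.

**The targets.** By Bertrand's postulate, choose a prime $q\in[n/(4p),n/(2p)]$. Then $q\ge10$. Put
$$J=n-q-2\ge n(1-1/p),\qquad D=sJ^p\ge sn^p/4.$$
Index the coordinates of $\tau\in\mathbb F_q^D$ by tuples $(\sigma,j_1,\dots,j_p)$, where $\sigma$ has arity $p$ and $1\le j_i\le J$.

Fix leaves $\#,a,u$ and a $p$-ary symbol $\sigma_0$. The $n$ states are $P$, $F$, $I_1,\dots,I_J$, and $V_x$ for $x\in\mathbb F_q$. For states, write $X\circ Y=\sigma_0(X,Y,P,\dots,P)$. For trees, use the same notation with $\#$ in place of $P$. Let $\eta=2/(3(D+1))$. The rules are:

| Rules | Weight |
|---|---|
| $P\to\#$, $\ I_1\to a$, $\ I_{j+1}\to I_j\circ P$ | $1$ |
| $V_1\to u$, $\ V_{\tau(\sigma,j_1,\dots,j_p)}\to\sigma(I_{j_1},\dots,I_{j_p})$ | $\eta$ |
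| $V_{x+y}\to V_x\circ V_y$ | $1/3$ |
| $F\to V_0\circ P$, $\ F\to P\circ V_x$ for $x\ne0$ | $1$ |

The state $F$ has root weight 1, and all other states have root weight 0. The right-hand sides are distinct, so this is a nonnegative CMTA. Call its series $f_\tau$.

An *expression* is a tree derived from some $V_x$. Expressions are built by $\circ$ from the $D+1$ *atoms* given by the second row of the table. Neither the set of expressions nor their weights $\omega(E)$ depend on $\tau$. These weights describe a branching process that splits with probability $1/3$ and otherwise emits a uniform atom. It is subcritical, so $\sum_E\omega(E)=1$.

An expression $E$ reaches $V_{\ell_E(\tau)}$, where $\ell_E$ is an affine function whose coefficients are the atom counts modulo $q$. Therefore
$$f_\tau(E\circ\#)=\omega(E)\,[\ell_E(\tau)=0],\qquad f_\tau(\#\circ E)=\omega(E)\,[\ell_E(\tau)\ne0],$$
and $f_\tau$ vanishes elsewhere. So $f_\tau$ is a probability distribution.

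For each affine function $\ell$, fix an expression $E_\ell$ representing it, using each atom between 1 and $q$ times. Since all affine functions occur, distinct vectors $\tau$ give distinct targets.

**The teacher.** It maintains an affine space $U\ni\tau$, initially $\mathbb F_q^D$. To *test* an affine function $\ell$ that is not identically zero on $U$, it checks whether $\ell(\tau)=0$. If so, the test is *positive*, and $U$ is replaced by $U\cap\{\ell=0\}$. Otherwise the test is *negative*. Each positive test lowers $\dim U$, so there are at most $D$ of them.

An SMQ can be answered with at most one test.

Put $h=2^{D-1}$, which bounds the number of states of every hypothesis. Consider an SEQ $\mathcal A$ while $|U|>h$. Define the matrix
$$M_U(\ell,\ell')=\omega(E_\ell\circ E_{\ell'})\,[\ell+\ell'\text{ vanishes on }U].$$
There are $q|U|$ affine functions on $U$. Choosing one extension of each gives a square submatrix with exactly one nonzero entry in each row and column. Thus $M_U$ has rank greater than $h$.

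On the other hand, the matrix with entries $\mathcal A((E_\ell\circ E_{\ell'})\circ\#)$ is a submatrix of the Hankel matrix of $\mathcal A$. Its rank is at most $h$. The teacher takes the first entry $(\ell,\ell')$, in a fixed order, at which the two matrices differ.

If $\ell+\ell'$ vanishes on $U$, the true value of the corresponding tree is $M_U(\ell,\ell')$, so the teacher returns it as a counterexample. Otherwise it tests $\ell+\ell'$. After a negative test the true value is again $M_U(\ell,\ell')$, and it returns the tree. After a positive test it repeats with the new $U$.

Once $|U|\le h$, the teacher answers in any valid way. Until then, each query causes at most one negative test, and all counterexamples have size polynomial in $N(n)$.

**Counting.** Suppose the learner makes at most $K$ queries, and fix its random choices. Record the test outcomes until the learner halts or $|U|\le h$. The outcomes determine the interaction up to that point, so the possible records form a prefix-free set.

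Each record has at most $D$ positive and $K$ negative outcomes. Pad it to exactly these numbers. Padding is injective on a prefix-free set, so there are at most $\binom{K+D}{D}$ records.

A record ending with $|U|\le h$ arises from at most $h$ vectors $\tau$. Any other record determines the learner's output, which is correct for at most one $\tau$. Averaging over $\tau$ and the random choices gives
$$\frac{q^D}{2}\le2^{D-1}\binom{K+D}{D}\le\frac12\left(\frac{2e(K+D)}{D}\right)^D.$$
Since $q\ge10$,
$$K\ge D\Bigl(\frac q{2e}-1\Bigr)\ge\frac{Dq}{12}\ge\frac{sn^{p+1}}{192p}.\qquad∎$$

## 6. Proof of Theorem 3(c)

We first compute a small invariant family of subspaces, and then read a grammar from it. Such invariants were introduced for word automata by Bell and Smertnig [10] and studied algorithmically by Benalioua, Lhote and Reynier [11]. Our merging rule is a pigeonhole argument in the spirit of [11] and of Langerman and Morin [12]. Here it is applied to trees, with an exponent independent of the number of states.

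Let $(\mu,\lambda)$ be the learned $r$-state automaton. Each context $c$ defines a linear functional $\lambda_c$ with $\lambda_c(\mu(t))=f(c[t])$. The map $x\mapsto(\lambda_c(x))_c$ is injective on $\mathbb R^r$, because its image contains all Hankel rows.

Let $G$ be the unknown unambiguous PCFG. In this section $S(t)$ refers to $G$. Write $\alpha_q(t)$ for the weight of deriving $t$ from its state $q$, and $\beta_q(c)$ for the weight of deriving $c$ from the root with $q$ in the hole. Thus
$$f(c[t])=\sum_{q\in S(t)}\beta_q(c)\alpha_q(t).\tag{3}$$
Let $\Delta\le g^w$ be the number of distinct nonempty sets $S(t)$. For each of them put
$$X_S=\operatorname{span}\{\mu(t):S(t)=S\}.$$
Call a subspace *safe* if it is contained in some $X_S$.

**Lemma 6.** Let $X,X_1,\dots,X_k$ be safe, and let $\sigma$ have arity $k$.

1. $\dim X\le w$, and the span of $\mu_\sigma(X_1,\dots,X_k)$ is safe.
2. The nonzero functionals $\lambda_c|_X$ lie on at most $w$ lines.
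3. For each context $c$, there are a scalar $\kappa$ and contexts $c_1,\dots,c_k$ such that
$$\lambda_c(\mu_\sigma(x_1,\dots,x_k))=\kappa\prod_i\lambda_{c_i}(x_i)\qquad(x_i\in X_i).$$

*Proof.* It suffices to treat $X=X_S$ and $X_i=X_{S_i}$.

(1) By (3), the rows with $S(t)=S$ lie in the span of the $\beta_q$ with $q\in S$. Injectivity gives $\dim X_S\le w$. It also gives $\mu(t)=0$ when $S(t)=\emptyset$. The set $S(\sigma(t_1,\dots,t_k))$ depends only on $\sigma$ and the sets $S(t_i)$. The second assertion follows by multilinearity.

(2) By unambiguity, for each $c$ at most one $q\in S$ has $\beta_q(c)\ne0$. If there is none, $\lambda_c$ vanishes on $X_S$. By (3), two contexts with the same $q$ give proportional functionals on $X_S$.

(3) For trees with $S(t_i)=S_i$, put $\Psi(t_1,\dots,t_k)=f(c[\sigma(t_1,\dots,t_k)])$. Writing $\theta$ for the rule weights of $G$,
$$\Psi(t_1,\dots,t_k)=\sum_{q,\ q_i\in S_i}\beta_q(c)\,\theta\bigl(q\to\sigma(q_1,\dots,q_k)\bigr)\prod_i\alpha_{q_i}(t_i).$$
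Which terms are nonzero does not depend on the $t_i$. By unambiguity, at most one is. If none is, take $\kappa=0$.

Otherwise $\Psi$ is a positive constant times a product of positive functions of the individual $t_i$. Fix trees $u_i$ with $S(u_i)=S_i$, and let $c_i=c[\sigma(u_1,\dots,\diamond,\dots,u_k)]$, with the hole in position $i$. Then
$$\Psi(t_1,\dots,t_k)=\Psi(u_1,\dots,u_k)^{1-k}\prod_if(c_i[t_i]).$$
Extend by multilinearity. ∎

Assume for now that $\Delta$ and $w$ are known.

### Step 1: an invariant family

Maintain a family $\mathcal F$ of nonzero subspaces, none containing another. Initially it is empty. To *insert* $Y$ is to add it and delete the members it properly contains. Call a subspace $Y$ with $1\le\dim Y\le w$ *crowded* if it contains more than $\Delta^{\dim Y-1}$ members.

Repeat the first applicable action, and stop when neither applies.

- **Merge.** Insert a crowded subspace of minimum dimension.
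- **Extend.** For a symbol $\sigma$ and members $X_1,\dots,X_k$, insert the span of $\mu_\sigma(X_1,\dots,X_k)$, provided it is nonzero and is contained in no member. This includes $k=0$.

A crowded subspace contains at least two members, so it is contained in no member. Both actions therefore preserve the condition on $\mathcal F$.

*All members are safe.* For Extend, this is Lemma 6(1). Let $Y$ be chosen by Merge, and put $j=\dim Y$, so $j\ge2$. If $Y$ were not safe, every member inside it would lie in one of the $\Delta$ proper subspaces $Y\cap X_S$. None of these is crowded, so each contains at most $\Delta^{j-2}$ members. Then $Y$ would contain at most $\Delta^{j-1}$ members, a contradiction.

*The procedure is efficient.* When Merge does not apply, no $X_S$ is crowded, so $|\mathcal F|\le\Delta^w$. Merge decreases $|\mathcal F|$. Hence $|\mathcal F|\le\Delta^w+1$ throughout.

Let $n_j$ count the members of dimension $j$. An insertion deletes only members of smaller dimension, so it increases $(n_w,\dots,n_1)$ lexicographically. There are therefore at most $(\Delta^w+2)^w$ insertions.

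A crowded subspace of minimum dimension is spanned by the members it contains, and hence by at most $w$ of them. It can be found by enumerating sets of at most $w$ members. Extend enumerates tuples of at most $p$ members. The total time is
$$\operatorname{poly}(N(r))\,(2\Delta)^{O(w(w+p))}.\tag{4}$$

### Step 2: the grammar

For each $\sigma$ and members $X_1,\dots,X_k$ with nonzero image under $\mu_\sigma$, choose a member $\delta(\sigma,X_1,\dots,X_k)$ containing that image. Evaluating $\delta$ bottom-up gives a partial map $t\mapsto X(t)\in\mathcal F$. By induction, $\mu(t)\in X(t)$ when $X(t)$ is defined, and $\mu(t)=0$ otherwise.

Fix a basis of each member. Call a nonzero functional on a member *normalized* if its first nonzero coordinate is 1. The new states are pairs $(X,\phi)$, where $\phi$ is a normalized functional on $X$. Generate them as follows.

- If $\lambda|_X=\kappa\phi\ne0$ with $\phi$ normalized, create $(X,\phi)$ with root weight $\kappa$. All other states have root weight zero.
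- For each created state $(X,\phi)$ and each tuple with $\delta(\sigma,X_1,\dots,X_k)=X$, consider the form $\phi\circ\mu_\sigma$ on $X_1\times\dots\times X_k$. If it is nonzero, factor it as $\kappa\,\phi_1\otimes\dots\otimes\phi_k$ with normalized $\phi_i$. Create the states $(X_i,\phi_i)$, and give weight $\kappa$ to the rule
$$(X,\phi)\to\sigma\bigl((X_1,\phi_1),\dots,(X_k,\phi_k)\bigr).$$

For a leaf, the form is just the scalar $\kappa$.

We have $\lambda=\lambda_\diamond$. By induction using Lemma 6(3), every required factorization exists, and every created $\phi$ is proportional to some $\lambda_c|_X$. The normalized factors are unique and can be read from the fibres of the tensor through any nonzero entry. By Lemma 6(2), at most $w\Delta^w$ states are created. This step also runs within (4).

Induction on $t$ shows that $(X,\phi)$ derives $t$ with weight $\phi(\mu(t))$ if $X(t)=X$, and has no run on $t$ otherwise. So the new automaton computes $\lambda(\mu(t))=f(t)$.

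It is unambiguous. The first components of an accepting run are forced bottom-up by $\delta$. The second component is then forced at the root, and from there top-down.

Finally, replace every weight by its absolute value. Each tree has at most one accepting run, so the result computes $|f|=f$. It is an unambiguous grammar for $f$.

### Unknown parameters

Whatever values of $\Delta$ and $w$ are used, an execution that terminates with all factorizations successful gives a correct unambiguous grammar. The correctness argument in Step 2 uses only invariance and those factorizations.

In round $j=1,2,\dots$, run every guess with $\Delta,w\le2^j$ for $2^j$ steps, and return the first successful result. This has polynomial overhead. Substituting $\Delta\le g^w$ and $r\le g$ into (4) proves Theorem 3(c). ∎

## 7. Proof of Theorem 4

We reduce from SAT. The idea, familiar from Atserias and Müller [13], is that a satisfying assignment locates an error in any purported refutation.

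Let $\varphi$ be a CNF formula in $v\ge1$ variables. Identify assignments with $v$-bit integers, written least significant bit first. Call a word *well formed* if it has the form
$$\gamma_1x_1\cdots\gamma_Jx_J,$$
where each letter $\gamma_j$ names a clause falsified by the assignment $x_j$, and $x_1=0$ and $x_J=2^v-1$. An *error* is a pair $(j,i)$ with $j<J$ such that bit $i$ of $x_{j+1}$ differs from bit $i$ of $(x_j+1)\bmod2^v$.

On well-formed words, let $F$ be the number of errors minus one. Let $F$ be 1 on the empty word and 0 on all other words.

A polynomial-size DFA checks well-formedness. A polynomial-size nondeterministic automaton, which guesses and verifies an error, has one accepting run per error. Taking products and a difference, we construct an integer-weighted automaton for $F$ in polynomial time.

**If $\varphi$ is unsatisfiable,** listing all assignments in order gives a word with $F=-1$.

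**If $y$ satisfies $\varphi$,** a well-formed word never lists $y$. So there is a first $j$ with $x_j<y<x_{j+1}$. Let $i$ be the most significant position at which $x_j+1$ or $x_{j+1}$ differs from $y$. They cannot both differ there: $x_j+1\le y$ would force $y_i=1$, while $x_{j+1}>y$ would force $y_i=0$. Thus $(j,i)$ is an error. Call it *canonical*.

A polynomial-size DFA that knows $y$ identifies the canonical error by the end of block $j+1$. It compares each block $x$ with $y$, and remembers the highest positions at which $x$ and $x+1$ differ from $y$. Combine it with the error-guessing automaton, and reject the run that guesses the canonical error. After adding the empty word, this gives a polynomial-size nonnegative automaton for $F$.

**Normalization.** Let $M_a$ be the transition matrices of the integer-weighted automaton. Choose a rational $\varepsilon>0$ of polynomial bit size with $\varepsilon\sum_a\|M_a\|_\infty\le1/2$. The sum $Z=\sum_u\varepsilon^{|u|}F(u)$ converges absolutely, and we compute it by inverting $I-\varepsilon\sum_aM_a$.

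If $Z\le0$, then $\varphi$ is unsatisfiable. Otherwise put $f(u)=\varepsilon^{|u|}F(u)/Z$. If $\varphi$ is satisfiable, $f$ has a polynomial-size nonnegative automaton of total mass 1. After deleting useless states, its rescaling constants solve a nonsingular rational linear system. So $f$ has a PCFG of polynomial bit size.

Run the assumed algorithm on $f$ for the corresponding polynomial time. Accept if its output is nonnegative and computes $f$. Equivalence of rational-weighted word automata is decidable in polynomial time [14]. This procedure accepts exactly when $\varphi$ is satisfiable. ∎

## 8. What remains open

We do not know whether Theorem 1(b) can be achieved in polynomial time for all $m$. Theorem 1(a) already has the optimal order whenever $\log m=O(N)$.

We also do not know whether the exponent in Theorem 3(c) must depend on the width. Theorem 4 does not settle this, because its grammars are ambiguous.

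## References

1. D. Nitay, D. Fisman, M. Ziv-Ukelson. Learning of structurally unambiguous probabilistic grammars. AAAI 2021, arXiv:2011.07472. Journal version: *Logical Methods in Computer Science* 19(1), 2023.
2. S. Abney, D. McAllester, F. Pereira. Relating probabilistic grammars and automata. ACL 1999. See also N. Smith, M. Johnson, *Computational Linguistics* 33(4), 2007.
3. F. Drewes, H. Vogler. Learning deterministically recognizable tree series. *J. Autom. Lang. Comb.*, 2007. A. Maletti. Learning deterministically recognizable tree series — revisited. CAI 2007. F. Drewes, J. Högberg, A. Maletti. MAT learners for tree series: an abstract data type and two realizations. *Acta Informatica*, 2011.
4. A. Habrard, J. Oncina. Learning multiplicity tree automata. ICGI 2006.
5. I. Marušić, J. Worrell. Complexity of equivalence and learning for multiplicity tree automata. *JMLR* 16, 2015.
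6. R. Rivest, R. Schapire. Inference of finite automata using homing sequences. *Information and Computation* 103, 1993.
7. J. Balcázar, J. Díaz, R. Gavaldà, O. Watanabe. Algorithms for learning finite automata from queries: a unified view, 1997. See also L. Kruger, B. Garhewal, F. Vaandrager. Lower bounds for active automata learning. ICGI 2023.
8. A. Beimel, F. Bergadano, N. Bshouty, E. Kushilevitz, S. Varricchio. Learning functions represented as multiplicity automata. *JACM* 47, 2000.
9. N. Littlestone. Learning quickly when irrelevant attributes abound. *Machine Learning* 2, 1988. T. Hegedüs. Generalized teaching dimensions and the query complexity of learning. COLT 1995.
10. J. Bell, D. Smertnig. Noncommutative rational Pólya series. *Selecta Mathematica*, 2021. See also their Computing the linear hull, arXiv:2209.02260.
11. Y. I. Benalioua, N. Lhote, P.-A. Reynier. Minimizing cost register automata over a field. MFCS 2024, arXiv:2307.13505.
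12. S. Langerman, P. Morin. Covering things with things. *Discrete & Computational Geometry* 33, 2005.
13. A. Atserias, M. Müller. Automating resolution is NP-hard. *JACM* 67, 2020.
14. W.-G. Tzeng. A polynomial-time algorithm for the equivalence of probabilistic automata. *SIAM J. Comput.* 21, 1992. The method goes back to M.-P. Schützenberger, *Information and Control* 4, 1961.
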